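\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\sat}{sat}

\title{A Short Proof of Treedepth Inapproximability\\ and of the Exponential ETH Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Bonnet, Neuen, and Soko{\l}owski [IPEC~'25] proved that approximating treedepth within a factor of $1.0003$ is \textsf{NP}-hard.
  Under the Exponential Time Hypothesis (ETH), they also showed that on $n$-vertex graphs exact algorithms need time $2^{\Omega(n)}$, and $(1+\delta)$-approximation algorithms need time $2^{\Omega(n/\log^c n)}$, for some constants $\delta,c>0$.

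  We derive all three results, with $1.01$ in place of $1.0003$, from one identity with a short proof.
  Every $n$-vertex graph with vertex cover number~$k$ yields an explicit $9n$-vertex graph of treedepth exactly $3n+k+1$.
  As the input graph is arbitrary, the textbook reduction from \textsc{3-SAT} to \textsc{Vertex Cover} completes the argument.
\end{abstract}

\section{Introduction}

An \emph{elimination forest} of a graph $G$ is a rooted forest on $V(G)$ in which, for each edge of~$G$, one endpoint is an ancestor of the other.
The \emph{treedepth} $\td(G)$ is the smallest depth of such a forest.
This parameter is a basic tool in the structural and algorithmic theory of sparse graphs~\cite{NO12}.

The treedepth $k$ of an $n$-vertex graph can be found in time $O(1.9602^n)$~\cite{FGP15} or $2^{O(k^2)}n$~\cite{RRVS14}, and can be approximated within a factor of $O(\log n)$ in polynomial time~\cite{Anand26}.
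The problem has long been known to be \textsf{NP}-hard~\cite{Pothen88,BDJKKMT98}.
Only in 2025 did Bonnet, Neuen, and Soko{\l}owski~\cite{BNS25}, building on Bonnet's work on treewidth~\cite{Bonnet-tw}, exclude a polynomial-time approximation scheme under $\textsf{P}\neq\textsf{NP}$, and a subexponential algorithm under the Exponential Time Hypothesis (ETH).\footnote{ETH states that, for some $\mu>0$, no $O(2^{\mu n})$-time algorithm solves \textsc{3-SAT} on $n$ variables.}

Very recently, Bonnet~\cite{Bonnet26} showed that every constant approximation factor is \textsf{NP}-hard to achieve.
This much larger gap rests on OpenAI's hardness proof for \textsc{Uniform Sparsest Cut}, followed by Cartesian powers and expander gadgets.
That reduction is not of near-linear size, so it does not recover the ETH bounds of~\cite{BNS25}.

\subparagraph{Our Results.}
We give a simpler proof of the three theorems of~\cite{BNS25}.
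The first one appears there with the constant $1.0003$.

\begin{theorem}\label{thm:apx}
  Approximating \textsc{Treedepth} within a factor of $1.01$ is \textsf{NP}-hard.
\end{theorem}

\begin{theorem}\label{thm:eth}
  If ETH holds, then for some $\varepsilon>0$, no $O(2^{\varepsilon n})$-time algorithm computes the treedepth of $n$-vertex graphs.
\end{theorem}

\begin{theorem}\label{thm:eth-apx}
  If ETH holds, then for some $\delta,\varepsilon,c>0$, no $O(2^{\varepsilon n/\log^c n})$-time algorithm approximates the treedepth of $n$-vertex graphs within a factor of $1+\delta$.
\end{theorem}

The proof in~\cite{BNS25} has two steps.
It encodes a formula as a \textsc{Vertex Cover} instance on a tripartite graph, and it then joins a large clique to each of the three parts.
We keep the three cliques, which are their idea, and the easy upper bound on the treedepth.
We replace the two arguments that carry the work.

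\begin{itemize}
  \item Their encoding has a vertex for each satisfying assignment of each clause and a block of twins for each literal, and an exchange argument normalizes its vertex covers.
  The block size depends on how often variables occur, so all three theorems start from bounded-occurrence formulas.
  We instead make \emph{any} graph tripartite by turning each vertex into a three-vertex path.
  This needs no twins, no exchange argument, and no occurrence bound.

  \item Their lower bound on the treedepth follows the deepest vertex of each clique, through three claims, a degenerate case, and a comparison of lowest common ancestors.
  We look instead at the upper endpoints of the edges of the tripartite graph.
  Either they all lie on one branch, together with a clique, or two whole cliques lie on one branch.
\end{itemize}

Some ingredients have earlier sources.
The fact that any two edges of a tripartite graph meet a common part underlies the bramble pointed out in~\cite{Bonnet-tw}.
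Our three-vertex paths combine the bipartite double cover with the folklore vertex splitting for \textsc{Vertex Cover}, which is the reverse of degree-two folding~\cite{CKJ01}.
A related reduction from \textsc{Vertex Cover}, with three trees as gadgets, was given for weighted treedepth by Dirks, Schirrmacher, Siebertz, and Vigny~\cite{DSSV25}.
The only results we use without proof are three standard hardness theorems for \textsc{3-SAT}, stated in Section~\ref{sec:hardness}.

\section{Preliminaries}

Graphs are finite, simple, and have at least one vertex.
A \emph{vertex cover} of $G$ is a set of vertices meeting every edge, and $\vc(G)$ is the least size of one.
An algorithm approximates treedepth within a factor of~$r$ if, given $G$, it returns a number between $\td(G)$ and $r\cdot\td(G)$.

In a rooted forest, the \emph{ancestors} of a vertex $v$ are the vertices on the path from $v$ to its root, including~$v$.
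Two vertices are \emph{comparable} if one is an ancestor of the other, and a \emph{chain} is a set of pairwise comparable vertices.
The \emph{depth} of the forest is the largest size of a chain.
In an elimination forest, adjacent vertices of the graph are comparable, so every clique is a chain.

\begin{observation}\label{obs:up}
  A vertex $w$ comparable with $v$ is comparable with every ancestor $u$ of~$v$.
\end{observation}
\begin{proof}
  Either $v$, and hence $u$, is an ancestor of $w$, or both $u$ and $w$ lie on the path from $v$ to its root.
\end{proof}

\begin{observation}\label{obs:fork}
  A vertex $w$ comparable with two incomparable vertices $u$ and $v$ is an ancestor of both.
\end{observation}
\begin{proof}
  Otherwise one of them, say $u$, is an ancestor of~$w$.
  As $v$ is comparable with $w$, Observation~\ref{obs:up} makes $v$ comparable with~$u$, a contradiction.
\end{proof}

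A \emph{3-CNF formula} is a nonempty conjunction of clauses with three literals each.
Literals may repeat, so shorter clauses can be padded.
We write $\sat(\varphi)$ for the largest number of clauses of $\varphi$ satisfied by a single assignment.

\section{Treedepth and Vertex Cover of Arbitrary Graphs}

Let $G=(V,E)$ be a graph on $n$ vertices.
Take three disjoint copies of $V$, called \emph{parts}:
\[
  A=\{a_v : v\in V\},\qquad B=\{b_v : v\in V\},\qquad C=\{c_v : v\in V\}.
\]
Let $T$ be the graph on $A\cup B\cup C$ with the edges
\[
  a_vc_v \text{ and } c_vb_v \quad\text{for } v\in V,
  \qquad\qquad
  a_ub_v \text{ and } a_vb_u \quad\text{for } uv\in E.
\]
Each edge of $T$ joins two different parts.
To obtain the graph $H$ from $T$, add for each part $X$ a new clique $K_X$ on $2n$ vertices, and all edges between $K_X$ and~$X$.
Thus $H$ has $9n$ vertices.

\begin{lemma}\label{lem:main}
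  $\td(H)=3n+\vc(G)+1$.
\end{lemma}
\begin{proof}
  We first check that $\vc(T)=n+\vc(G)$.
  If $U$ is a vertex cover of $G$, then $\{a_v,b_v : v\in U\}\cup\{c_v : v\notin U\}$ is a vertex cover of $T$ of size $n+|U|$.
  Conversely, if $S$ is a vertex cover of $T$, then $U=\{v : a_v\in S \text{ or } b_v\in S\}$ is a vertex cover of~$G$.
  The set $S$ has a vertex on each path $a_vc_vb_v$, and at least two if $v\in U$, since an end of the path covers only one of its two edges.
  Hence $|S|\geq n+|U|$.

  \smallskip\noindent\emph{Upper bound.}
  Arrange a minimum vertex cover $S$ of $T$ in a path starting at the root.
  For each part $X$, hang a path on $K_X$ below the last vertex of $S$, and attach the vertices of $X\setminus S$ as leaves below the last vertex of~$K_X$.
  As $T-S$ has no edges, this is an elimination forest of~$H$.
  Its depth is at most $|S|+2n+1=3n+\vc(G)+1$.

  \smallskip\noindent\emph{Lower bound.}
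  Fix an elimination forest of~$H$.
  The \emph{top} of an edge is the endpoint that is an ancestor of the other.
  The set $Q$ of tops of edges of $T$ is a vertex cover of $T$, so $|Q|\geq n+\vc(G)$.

  Suppose that $Q$ is a chain.
  Its deepest vertex $q$ is the top of some edge $qy$ of~$T$; let $Y$ be the part containing~$y$.
  All vertices of $Q$ are ancestors of $y$ distinct from $y$, and all vertices of $K_Y$ are adjacent to~$y$.
  By Observation~\ref{obs:up}, $Q\cup\{y\}\cup K_Y$ is a chain.
  Its size is $|Q|+1+2n\geq 3n+\vc(G)+1$.

  Otherwise, two edges $e,e'$ of $T$ have incomparable tops $q,q'$.
  Each edge meets two of the three parts, so some part $X$ meets both.
  Let $Y$ be the other part met by~$e$.
  By Observation~\ref{obs:up}, every vertex of $K_X$ is comparable with $q$ and $q'$, and every vertex of $K_Y$ is comparable with~$q$.
  So $K_X$ consists of ancestors of $q$ by Observation~\ref{obs:fork}, and then $K_X\cup\{q\}\cup K_Y$ is a chain by Observation~\ref{obs:up}.
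  Its size is $4n+1\geq 3n+\vc(G)+1$.
\end{proof}

\section{Hardness Proofs}\label{sec:hardness}

We compose Lemma~\ref{lem:main} with Karp's classical reduction~\cite{Karp72}, which we recall for completeness.

\begin{corollary}\label{cor:sat}
  From a 3-CNF formula $\varphi$ with $m$ clauses, one can build in polynomial time a graph $H_\varphi$ on $27m$ vertices such that
  \[
    \td(H_\varphi)=12m+1-\sat(\varphi).
  \]
  In particular, $\varphi$ is satisfiable if and only if $\td(H_\varphi)=11m+1$.
\end{corollary}
\begin{proof}
  Let $G$ be the graph on the $3m$ literal occurrences of $\varphi$, where two occurrences are adjacent if they lie in the same clause or are negations of each other.
  Given an assignment, picking one true occurrence from each satisfied clause gives an independent set.
  Conversely, the members of an independent set lie in distinct clauses and can all be made true at once.
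  Vertex covers are the complements of independent sets, so $\vc(G)=3m-\sat(\varphi)$.
  Now apply Lemma~\ref{lem:main} with $n=3m$.
\end{proof}

Each of our theorems now follows from the corresponding theorem for \textsc{3-SAT}.
We begin with inapproximability.

\begin{theorem}[H{\aa}stad~\cite{Hastad01}]\label{thm:hastad}
  For every $\rho$ with $7/8<\rho<1$, it is \textsf{NP}-hard to distinguish $m$-clause 3-CNF formulas $\varphi$ with $\sat(\varphi)=m$ from those with $\sat(\varphi)\leq\rho m$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
  Take $\rho=0.88$; we may assume $m\geq 2$.
  By Corollary~\ref{cor:sat}, $\td(H_\varphi)=11m+1$ in the first case of Theorem~\ref{thm:hastad}.
  In the second case,
  \[
    \td(H_\varphi)\geq 11.12\,m+1>1.01\,(11m+1).
  \]
  So a $1.01$-approximation of $\td(H_\varphi)$ tells the two cases apart.
\end{proof}

For exact algorithms, we use the usual consequence of the Sparsification Lemma.

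\begin{theorem}[Impagliazzo, Paturi, and Zane~\cite{IPZ01}]\label{thm:ipz}
  If ETH holds, then for some $\lambda>0$, no $O(2^{\lambda m})$-time algorithm decides the satisfiability of $m$-clause 3-CNF formulas.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
  Let $\varepsilon=\lambda/27$.
  By Corollary~\ref{cor:sat}, running an $O(2^{\varepsilon n})$-time treedepth algorithm on $H_\varphi$ would decide the satisfiability of $\varphi$ in time $O(2^{\lambda m})$, contrary to Theorem~\ref{thm:ipz}.
\end{proof}

The last proof uses probabilistically checkable proofs of quasi-linear length with constantly many queries.
We state their existence in the usual form, where the verifier's test on each random string is written as a constant number of clauses.

\begin{theorem}[Dinur~\cite{Dinur07}, building on Ben-Sasson and Sudan~\cite{BS08}]\label{thm:pcp}
  There are constants $\eta,d>0$ and a polynomial-time algorithm that maps each $m$-clause 3-CNF formula $\varphi$ to a 3-CNF formula $\psi$ with $M=O(m\log^d m)$ clauses, such that $\sat(\psi)=M$ if $\varphi$ is satisfiable, and $\sat(\psi)\leq(1-\eta)M$ otherwise.
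\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:eth-apx}]
  Let $\delta=\eta/13$, $\varepsilon=1$, and $c=d+1$.
  Given $\varphi$ with $m$ clauses, compute $\psi$ by Theorem~\ref{thm:pcp} and $H_\psi$ by Corollary~\ref{cor:sat}.
  If $\varphi$ is satisfiable, then $\td(H_\psi)=11M+1$.
  Otherwise,
  \[
    \td(H_\psi)\geq 11M+1+\eta M>(1+\delta)(11M+1).
  \]
  So a $(1+\delta)$-approximation of $\td(H_\psi)$ decides whether $\varphi$ is satisfiable.
  The graph $H_\psi$ has $n=27M=O(m\log^d m)$ vertices, which gives $n/\log^c n=O(m/\log m)$.
  An approximation algorithm running in time $O(2^{\varepsilon n/\log^c n})$ would therefore solve \textsc{3-SAT} in time $2^{o(m)}$, contrary to Theorem~\ref{thm:ipz}.
\end{proof}

\end{document}
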